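\documentclass[10pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{theoremA}{Theorem (A)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lim}{\mathscr L}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the selection principles\\ for quasi-stationary distributions of reducible chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

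\begin{document}
\maketitle

\begin{abstract}
Consider a finite Markov chain with a possibly reducible sub-Markov matrix $P$, restarted after each death from its own weighted occupation measure $\mu_n$. Bena\"im, Berah and Germain proved that $\mu_n$ converges almost surely to a quasi-stationary distribution (QSD), and that the cumulative weights $W_n$ decide which limits are possible. Only the QSD of largest Perron value occurs if $\sum 1/W_n=\infty$, and all of them occur if $\sum 1/W_n<\infty$. We give a short proof of this theorem under the same hypotheses. It relies on one exponential supermartingale and uses no limiting differential equation, no chain recurrence and no coupling. The main observation is that every limit point $\mu$ of $(\mu_n)$ satisfies $\mu(I-P)^m\geq0$ for all $m$, and is therefore a mixture of QSDs. The proof also identifies the limit from the set of states visited infinitely often.
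\end{abstract}

\section{Introduction}

Let $P$ be a nonnegative matrix, indexed by a finite set $S$, whose row sums lie in $(0,1]$. It drives a Markov chain which is killed at the state $x$ with probability
\[
q(x):=1-\sum_{y\in S}P(x,y).
\]
A probability $\nu$ on $S$ is a \emph{quasi-stationary distribution} (QSD) if the chain started from $\nu$ and conditioned on survival keeps the law $\nu$. This amounts to $\nu P=\rho\nu$ for some $\rho>0$.

To approximate a QSD, one may revive the chain after each death at a point drawn from its past. Take a deterministic sequence $(\gamma_n)_{n\geq1}$ in $(0,1)$, a state $X_0$ and a probability $\mu_0$ on $S$, the last two being possibly random. With $\F_n:=\sigma(\mu_0,X_0,\dots,X_n)$, the \emph{reinforced process} is given by
\begin{equation}\label{eq:process}
\left\{
\begin{aligned}
\PP(X_{n+1}=y\mid\F_n)&=P(X_n,y)+q(X_n)\mu_n(y),\\
\mu_{n+1}&=(1-\gamma_{n+1})\mu_n+\gamma_{n+1}\delta_{X_{n+1}}.
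\end{aligned}
\right.
\end{equation}
Put $r_n:=\prod_{k=1}^n(1-\gamma_k)$ and $W_n:=1/r_n$ for $n\geq0$, and $w_n:=\gamma_nW_n=W_n-W_{n-1}$ for $n\geq1$. Then
\begin{equation}\label{eq:occupation}
W_n\mu_n=\mu_0+\sum_{k=1}^n w_k\delta_{X_k}.
\end{equation}

\medskip

For irreducible $P$, convergence to the unique QSD goes back to the urn analysis of Aldous, Flannery and Palacios \cite{AFP}. Proofs by stochastic approximation were given in \cite{BC,BGZ}, and extended to compact spaces in \cite{BCP} and to diffusions in bounded domains in \cite{BCV}. A reducible matrix can have several QSDs, and a two-state example in \cite{BCP} shows that the process may be trapped at one whose eigenvalue is not the largest. The general finite case was settled by Bena\"im, Berah and Germain \cite{BBG}, whose result reads as follows.

\begin{theoremA}[\cite{BBG}]
Under Hypotheses~\ref{hyp:killing}--\ref{hyp:step} below, $(\mu_n)$ converges almost surely to a QSD. Moreover:
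\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt,topsep=2pt]
\item if $\sum_n1/W_n=\infty$, the limit is almost surely the QSD with the largest Perron value;
\item if $\sum_n1/W_n<\infty$, each QSD is the limit with positive probability.
\end{enumerate}
\end{theoremA}

The proof in \cite{BBG}, the only one we know of, has three parts. Convergence comes from the theory of asymptotic pseudo-trajectories and chain-transitive sets \cite{B99}, once the basins of a limiting flow have been determined through a Jordan decomposition. Assertion (i) comes from a variance bound for a Poisson equation depending on $\mu$, followed by a concentration estimate on blocks of time. Assertion (ii) comes from a coupling with a second reinforced process.

\medskip

The aim of this note is to prove Theorem~(A) without these tools. We use instead the fact that the transition law in \eqref{eq:process} is affine in $\mu_n$. It implies that $\mu_n(I-P)$ is asymptotically a nonnegative combination of the earlier measures $\mu_k$. Hence the linear inequalities satisfied by all limit points are stable under $I-P$, and this forces the limit points to be mixtures of QSDs. A half-space built from the resolvent of $P$, which the process is unlikely to leave, then gives both convergence and assertion (ii). For assertion (i), we divide the mass of a class by the average killing rate along the trajectory, and obtain a ratio that drifts upwards.

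Several ingredients are borrowed. Lemma~\ref{lem:exp} is an inequality of the type proved by Freedman \cite{Freedman}. Lemma~\ref{lem:balance} splits the noise into a martingale and a telescoping sum, as is customary (see \cite{BC}), and the measure $\eta_n$ appearing there is a relative of the empirical measure of the resampling points in \cite{BCV}. The extreme-point argument in Proposition~\ref{prop:mixture} is modelled on Choquet's proof of Bernstein's theorem on completely monotone functions \cite[Chapter~2]{Phelps}. Measuring the distance to a trap in units of the step size is familiar from the two-armed bandit \cite{LPT}. From \cite{BBG} we keep the use of a right Perron vector together with L\'evy's zero--one law, the excursions behind Lemma~\ref{lem:visits}, and the elementary trapping bound \eqref{eq:trap}. All of these are proved here in the form we need.

\medskip

Section~\ref{sec:results} gives the hypotheses and the precise statements. Almost sure convergence is proved in Section~\ref{sec:general}. Sections~\ref{sec:weak} and~\ref{sec:strong} deal with weak and strong reinforcement respectively.

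\section{Notation, hypotheses and main results}\label{sec:results}

Measures are row vectors, functions are column vectors, and inequalities between vectors hold entrywise. We write $\one$ for the constant function $1$ and $\Delta$ for the set of probabilities on $S$. A \emph{path} is a finite sequence of states whose transitions have positive $P$-probability; length zero is allowed. For $C\subset S$, let $\overline C$ be the set of endpoints of paths starting in $C$. The set $C$ is \emph{closed} if $\overline C=C$.

\begin{hypothesis}\label{hyp:killing}
From every state, some path leads to a state $z$ with $q(z)>0$.
\end{hypothesis}

The \emph{Perron value} of a communicating class is the spectral radius of the restriction of $P$ to that class. A class $C$ is \emph{maximal} if all other classes contained in $\overline C$ have a strictly smaller Perron value.

\begin{hypothesis}\label{hyp:distinct}
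No two maximal classes have the same Perron value.
\end{hypothesis}

We label the maximal classes $S_1,\dots,S_\kappa$ so that their Perron values satisfy $\rho_1<\dots<\rho_\kappa$. The indices $\alpha,\beta$ always range over $\{1,\dots,\kappa\}$. The possible limits are described by the following published result of linear algebra.

\begin{proposition}[van Doorn and Pollett {\cite[Theorems~4.1--4.2]{vDP}}]\label{prop:qsd}
Under Hypotheses~\ref{hyp:killing} and~\ref{hyp:distinct}, there are exactly $\kappa$ QSDs $\nu_1,\dots,\nu_\kappa$. They satisfy $\nu_\alpha P=\rho_\alpha\nu_\alpha$ and $\supp(\nu_\alpha)=\overline{S_\alpha}$.
\end{proposition}

We have $0<\rho_\alpha<1$, because $\rho_\alpha=\nu_\alpha P\one>0$ and $\rho_\alpha^n=\nu_\alpha P^n\one\to0$ by Hypothesis~\ref{hyp:killing}. By maximality,
\begin{equation}\label{eq:order}
S_\alpha\cap\overline{S_\beta}=\emptyset\qquad\text{whenever }\beta<\alpha.
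\end{equation}
Let $h_\alpha$ be the positive right Perron vector of the restriction of $P$ to $S_\alpha$, scaled to have maximum $1$ and extended by zero to $S$. Then
\begin{equation}\label{eq:h}
Ph_\alpha\geq\rho_\alpha h_\alpha,\qquad\text{and}\qquad\nu_\beta h_\alpha=0\quad\text{for }\beta<\alpha.
\end{equation}

\begin{hypothesis}\label{hyp:initial}
Almost surely, $\overline{\supp(\mu_0)}=S$ and $\mu_0(X_0)>0$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:step}
There is $n_0\geq1$ such that $(\gamma_n)_{n\geq n_0}$ is non-increasing. Moreover $\sum_n\gamma_n=\infty$ and $\gamma_n\log n\to0$.
\end{hypothesis}

In particular $W_n\uparrow\infty$. These four hypotheses are those of \cite{BBG}, and they are assumed from now on. Theorem~(A) is contained in the next three statements, which are the main results of that paper.

\begin{theorem}[Convergence]\label{th:main}
Almost surely, $(\mu_n)$ converges to one of $\nu_1,\dots,\nu_\kappa$. The limit equals $\nu_\kappa$ with positive probability.
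\end{theorem}

\begin{theorem}[Weak reinforcement]\label{th:weak}
If $\sum_nr_n=\infty$, then $\mu_n\to\nu_\kappa$ almost surely.
\end{theorem}

\begin{theorem}[Strong reinforcement]\label{th:strong}
If $\sum_nr_n<\infty$, then for each $\alpha$,
\[
\PP\bigl(\mu_n\to\nu_\alpha\text{ and }X_n\in\overline{S_\alpha}\text{ for all large }n\bigr)>0.
\]
In addition, for each $N\geq0$, on $\{X_N\in\overline{S_\alpha}\}$,
\begin{equation}\label{eq:trap}
\PP\bigl(X_n\in\overline{S_\alpha}\ \ \forall n\geq N\bigm|\F_N\bigr)
\geq\prod_{n\geq N}\Bigl(1-\mu_N(S\setminus\overline{S_\alpha})\frac{r_n}{r_N}\Bigr)>0.
\end{equation}
\end{theorem}

\begin{remark}
The second assertion of Theorem~\ref{th:main} follows from Theorems~\ref{th:weak} and~\ref{th:strong}, since one of the two always applies. It is not used in their proofs.
\end{remark}

Besides the maximal inequality for nonnegative supermartingales, we use two classical theorems of L\'evy \cite[Chapters~12 and~14]{Williams}. The \emph{zero--one law} says that $\PP(E\mid\F_n)\to\one_E$ almost surely for every $E\in\F_\infty$. The \emph{conditional Borel--Cantelli lemma} says that, for a filtration $(\mathcal G_n)$ and events $E_n\in\mathcal G_n$, infinitely many $E_n$ occur almost surely on $\{\sum_n\PP(E_n\mid\mathcal G_{n-1})=\infty\}$.

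\section{Convergence in the reducible setting}\label{sec:general}

This section proves the first assertion of Theorem~\ref{th:main}. We denote by $\Lim\subset\Delta$ the random set of limit points of $(\mu_n)$.

\subsection{An exponential inequality and the balance equation}

For $f:S\to\mathbb R$ and $k\geq1$, set
\[
\bar f_k:=\EE[f(X_k)\mid\F_{k-1}]=Pf(X_{k-1})+q(X_{k-1})\,\mu_{k-1}f.
\]

\begin{lemma}\label{lem:exp}
Let $f:S\to[0,1]$, $t\in(0,1)$, $b>0$ and $m\geq n_0$. With probability at least $1-e^{-tb}$ given $\F_m$,
\begin{equation}\label{eq:exp}
\sum_{k=m+1}^n\gamma_kf(X_k)\geq(1-t)\sum_{k=m+1}^n\gamma_k\bar f_k-b\gamma_m\qquad\text{for all }n\geq m.
\end{equation}
\end{lemma}

\begin{proof}
For $k>m$, put $c_k:=t\gamma_k/\gamma_m\leq t$. If $u\in[0,1]$, then $e^{-c_ku}\leq1-c_ku+c_k^2u^2\leq1-(1-t)c_ku$. Hence $\EE[e^{-c_kf(X_k)}\mid\F_{k-1}]\leq e^{-(1-t)c_k\bar f_k}$, so that
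\[
\exp\Bigl(\sum_{k=m+1}^nc_k\bigl((1-t)\bar f_k-f(X_k)\bigr)\Bigr),\qquad n\geq m,
\]
is a nonnegative supermartingale started at $1$. The conditional probability that it ever exceeds $e^{tb}$ is at most $e^{-tb}$.
\end{proof}

We also need to shift an index. For $f:S\to[0,1]$ and $n\geq m\geq n_0$,
\begin{equation}\label{eq:shift}
\sum_{k=m+1}^n\gamma_k\bigl(f(X_{k-1})-f(X_k)\bigr)\geq-\gamma_m\bigl(1-f(X_m)\bigr).
\end{equation}
Indeed, with $v_k:=1-f(X_k)\geq0$, the $k$-th term is at least $\gamma_kv_k-\gamma_{k-1}v_{k-1}$, and these bounds telescope.

For $k,n\geq1$, define the measures
\[
D_k:=\delta_{X_k}(I-P)-q(X_{k-1})\mu_{k-1},
\qquad
\eta_n:=\frac1{W_n}\sum_{k=1}^nw_k\,q(X_{k-1})\mu_{k-1}.
\]

\begin{lemma}[Balance equation]\label{lem:balance}
Let $f:S\to\mathbb R$ and $\varepsilon>0$. There is a deterministic sequence $p_N\to0$ such that, with probability at least $1-p_N$ given $\F_N$,
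\begin{equation}\label{eq:noise}
\Bigl|\sum_{k=N+1}^nw_kD_kf\Bigr|\leq\varepsilon W_n\qquad\text{for all }n\geq N.
\end{equation}
Consequently,
\begin{equation}\label{eq:balance}
\mu_n(I-P)-\eta_n\longrightarrow0\qquad\text{almost surely}.
\end{equation}
\end{lemma}

\begin{proof}
By linearity, it suffices to prove \eqref{eq:noise} for $f:S\to[0,1]$ and $\varepsilon<1$, with $3\varepsilon$ in place of $\varepsilon$. We may assume $N\geq n_0$ and $\gamma_N\leq\varepsilon$. Write
\[
D_kf=\bigl(f(X_k)-\bar f_k\bigr)+\bigl(Pf(X_{k-1})-Pf(X_k)\bigr).
\]
For each $m\geq N$, apply Lemma~\ref{lem:exp} to $f$ and $\one-f$ with $t=\varepsilon$ and $b=\varepsilon/\gamma_m$, and apply \eqref{eq:shift} to $Pf$ and $\one-Pf$. We find that
\begin{equation}\label{eq:windows}
\Bigl|\sum_{k=m+1}^n\gamma_kD_kf\Bigr|\leq2\varepsilon+\varepsilon\sum_{k=m+1}^n\gamma_k\qquad\text{for all }n>m\geq N,
\end{equation}
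except on an event of conditional probability at most $p_N:=2\sum_{m\geq N}e^{-\varepsilon^2/\gamma_m}$. Since $\gamma_m\log m\to0$, we have $p_N\to0$.

Set $c_N:=W_{N+1}$ and $c_m:=w_{m+1}$ for $m>N$, so that $\sum_{m=N}^{k-1}c_m=W_k$ for $k>N$. Multiply \eqref{eq:windows} by $c_m$ and sum over $N\leq m<n$. As $\gamma_kW_k=w_k$, this gives
\[
\Bigl|\sum_{k=N+1}^nw_kD_kf\Bigr|\leq2\varepsilon W_n+\varepsilon\sum_{k=N+1}^nw_k\leq3\varepsilon W_n,
\]
as required.

Finally, $W_n(\mu_n(I-P)-\eta_n)=\mu_0(I-P)+\sum_{k=1}^nw_kD_k$ by \eqref{eq:occupation}, and $W_n\to\infty$. So \eqref{eq:noise} implies $\limsup_n|\mu_n(I-P)f-\eta_nf|\leq\varepsilon$ with probability at least $1-p_N$. Letting $N\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:balance}.
\end{proof}

\subsection{The limit points are mixtures of QSDs}

Let $\Sigma_\alpha:=\conv\{\nu_\alpha,\dots,\nu_\kappa\}$. Thus $\Sigma_1$ is the set of all mixtures of QSDs.

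\begin{proposition}\label{prop:mixture}
Almost surely, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt,topsep=2pt]
\item If $f:S\to\mathbb R$ satisfies $\liminf_n\mu_nf\geq0$, then $\mu(I-P)^mf\geq0$ for all $\mu\in\Lim$ and $m\geq0$.
\item $\Lim\subset\Sigma_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an outcome for which \eqref{eq:balance} holds. If $\liminf_n\mu_nf\geq0$, then $\liminf_n\eta_nf\geq0$, because $0\leq q\leq1$ and $W_n\to\infty$. Hence $\liminf_n\mu_n(I-P)f\geq0$. Iterating this implication proves (i).

Applying (i) to the indicators of states shows that $\Lim$ is contained in the closed convex cone
\[
\mathcal K:=\{\mu:\ \mu(I-P)^m\geq0\text{ for all }m\geq0\}.
\]
This cone consists of nonnegative measures and is stable under $I-P$. It is also stable under $P$, which is nonnegative and commutes with $I-P$. Let $\mu$ be an extreme point of the compact convex set $\mathcal K\cap\Delta$. In the decomposition
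\[
\mu=\mu P+\mu(I-P),
\]
both terms belong to $\mathcal K$, so by extremality both are multiples of $\mu$. Thus $\mu$ is a QSD. A compact convex set in finite dimension is the convex hull of its extreme points, whence $\mathcal K\cap\Delta\subset\Sigma_1$.
\end{proof}

\subsection{A resolvent barrier}

The next proposition says that a substantial mass on $S_\alpha$ at a late time is very likely to eliminate $\nu_1,\dots,\nu_{\alpha-1}$.

\begin{proposition}\label{prop:barrier}
Fix $\alpha$ and $a>0$. There is a deterministic sequence $p_N\to0$ such that
\[
\PP(\Lim\subset\Sigma_\alpha\mid\F_N)\geq1-p_N\qquad\text{on }\{\mu_N(S_\alpha)\geq a\}.
\]
\end{proposition}

\begin{proof}
With the convention $\rho_0:=0$, choose $s\in(\rho_{\alpha-1},\rho_\alpha)$ which is not an eigenvalue of $P$. Set
\[
f:=(P-sI)^{-1}\one+Mh_\alpha,
\]
where $M>0$ is so large that $(1-s)\mu f\geq1$ for every $\mu\in\Delta$ with $\mu(S_\alpha)\geq a$. By \eqref{eq:h},
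\begin{equation}\label{eq:f}
Pf\geq sf+\one,\qquad\text{and}\qquad\nu_\beta f=\frac1{\rho_\beta-s}<0\quad\text{for }\beta<\alpha.
\end{equation}
Take $p_N$ from Lemma~\ref{lem:balance} for this $f$ and $\varepsilon=1$. Suppose that $\mu_N(S_\alpha)\geq a$, that \eqref{eq:noise} holds, and that the conclusions of Proposition~\ref{prop:mixture} hold. We show that $\Lim\subset\Sigma_\alpha$.

\smallskip\noindent\textbf{Step 1: The process stays in a half-space.}
By \eqref{eq:f}, $D_kf\leq(1-s)f(X_k)-1-q(X_{k-1})\mu_{k-1}f$. Inserting this in \eqref{eq:noise} and using \eqref{eq:occupation}, we get, for $n\geq N$,
\[
-W_n\leq(1-s)(W_n\mu_nf-W_N\mu_Nf)-(W_n-W_N)-\sum_{k=N+1}^nw_kq(X_{k-1})\mu_{k-1}f.
\]
Since $(1-s)\mu_Nf\geq1$, it follows that
\[
(1-s)W_n\,\mu_nf\geq\sum_{k=N+1}^nw_kq(X_{k-1})\,\mu_{k-1}f.
\]
By induction, $\mu_nf\geq0$ for all $n\geq N$.

\smallskip\noindent\textbf{Step 2: The lower QSDs disappear.}
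Let $\mu\in\Lim$. By Proposition~\ref{prop:mixture} and Step~1, we can write $\mu=\sum_\beta a_\beta\nu_\beta$ with $a_\beta\geq0$, and
\[
0\leq\mu(I-P)^mf=\sum_\beta a_\beta(1-\rho_\beta)^m\,\nu_\beta f\qquad\text{for all }m\geq0.
\]
Let $\beta$ be the smallest index with $a_\beta>0$. Dividing by $(1-\rho_\beta)^m$ and letting $m\to\infty$ gives $\nu_\beta f\geq0$. Hence $\beta\geq\alpha$ by \eqref{eq:f}, that is, $\mu\in\Sigma_\alpha$.
\end{proof}

\subsection{Proof of the convergence in Theorem~\ref{th:main}}

\begin{proof}
Apply Proposition~\ref{prop:barrier} with $a=1,\frac12,\frac13,\dots$ and use the zero--one law. Almost surely, for every $\alpha$,
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\mu_n(S_\alpha)>0\quad\Longrightarrow\quad\Lim\subset\Sigma_\alpha.
\end{equation}
Since $\Lim\subset\Sigma_1$ and $\nu_\beta(S_\beta)>0$ for each $\beta$, some index $\alpha$ satisfies the left-hand side of \eqref{eq:limsup}. Take the largest one. Every $\mu\in\Lim$ is then a mixture of $\nu_\alpha,\dots,\nu_\kappa$ with $\mu(S_\beta)=0$ for all $\beta>\alpha$. Therefore $\mu=\nu_\alpha$, and $\mu_n\to\nu_\alpha$.
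\end{proof}

\section{Selection under weak reinforcement}\label{sec:weak}

\subsection{Outline of the argument}

We show that each visit to a suitable point of $S_\alpha$ has a probability bounded away from zero of ruling out a given lower QSD. Infinitely many visits then rule it out almost surely. This part is valid in both regimes. The assumption $\sum_nr_n=\infty$ serves only to guarantee the visits.

\subsection{Proof of Theorem~\ref{th:weak}}

\begin{proposition}[Selection rule]\label{prop:rule}
Almost surely, the limit of $(\mu_n)$ is $\nu_\alpha$, where $\alpha$ is the largest index such that $S_\alpha$ is visited infinitely often.
\end{proposition}

\begin{proof}
If $\mu_n\to\nu_\beta$, then $S_\beta$ is visited infinitely often, since $\nu_\beta(S_\beta)>0$. So we fix $\alpha>\beta$ and show that, almost surely on $\{\mu_n\to\nu_\beta\}$, the class $S_\alpha$ is visited finitely often.

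Write $h:=h_\alpha$ and pick $x^*\in S_\alpha$ with $h(x^*)=1$. By the conditional Borel--Cantelli lemma, if $x$ is visited infinitely often and $P(x,y)>0$, then almost surely so is $y$. It is therefore enough to show that $x^*$ is visited finitely often.

\smallskip\noindent\textbf{Step 1: Normalisation by the killing rate.}
Set $Y_n:=\mu_nh$ and $Q_n:=\eta_n\one$. For $k\geq2$,
\[
Y_k=(1-\gamma_k)Y_{k-1}+\gamma_kh(X_k),\qquad Q_k=(1-\gamma_k)Q_{k-1}+\gamma_kq(X_{k-1}).
\]
Thus, whenever $Q_{k-1}>0$,
\begin{equation}\label{eq:ratio}
\frac{Y_k}{Q_k}-\frac{Y_{k-1}}{Q_{k-1}}=\frac{\gamma_kh(X_k)}{Q_k}-\frac{\gamma_kq(X_{k-1})Y_{k-1}}{Q_kQ_{k-1}}.
\end{equation}
Let $\lambda:=1-\rho_\beta$. Since $\lambda>1-\rho_\alpha$, we can choose $\theta\in(0,1)$ with
\begin{equation}\label{eq:theta}
\theta^4\lambda\geq1-\theta\rho_\alpha.
\end{equation}
On $\{\mu_n\to\nu_\beta\}$, we have $Y_n\to0$ by \eqref{eq:h}, and $Q_n\to\nu_\beta(I-P)\one=\lambda$ almost surely by \eqref{eq:balance}. Up to a null set, this event is therefore covered by the events
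\[
E_m:=\bigl\{Y_n\to0,\ \text{ and }\ \theta\lambda\leq Q_n\leq\lambda/\theta\ \text{ for all }n\geq m\bigr\},\qquad m\geq n_0.
\]

\smallskip\noindent\textbf{Step 2: The effect of one visit.}
Let $N\geq m\geq n_0$ and $b:=\theta^4\lambda/2$. We claim that
\begin{equation}\label{eq:onevisit}
\PP(E_m\mid\F_N)\leq e^{-(1-\theta)b}\qquad\text{on }\{X_N=x^*\}.
\end{equation}
Suppose that $X_N=x^*$, and that the conclusion \eqref{eq:exp} of Lemma~\ref{lem:exp} holds for $f=h$, $t=1-\theta$ and the starting time $N$. It suffices to show that $E_m$ then fails. For $n\geq N$, put
\[
U_n:=\sum_{k=N+1}^n\gamma_kh(X_k),\qquad V_n:=\sum_{k=N+1}^n\gamma_kq(X_{k-1})Y_{k-1}.
\]
We have $\bar h_k\geq\rho_\alpha h(X_{k-1})+q(X_{k-1})Y_{k-1}$ by \eqref{eq:h}. Since $h(X_N)=1$, \eqref{eq:shift} gives $\sum_{k=N+1}^n\gamma_kh(X_{k-1})\geq U_n$. Hence \eqref{eq:exp} yields $U_n\geq\theta\rho_\alpha U_n+\theta V_n-b\gamma_N$, and by \eqref{eq:theta},
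\[
\theta^4\lambda U_n-\theta V_n\geq-b\gamma_N.
\]
If $E_m$ held, then summing \eqref{eq:ratio} and using $Y_N\geq\gamma_Nh(X_N)=\gamma_N$ would give, for every $n\geq N$,
\[
\frac{Y_n}{Q_n}\geq\frac\theta\lambda(\gamma_N+U_n)-\frac{V_n}{\theta^2\lambda^2}
=\frac{2b\gamma_N+\theta^4\lambda U_n-\theta V_n}{\theta^3\lambda^2}
\geq\frac{b\gamma_N}{\theta^3\lambda^2}>0.
\]
But $Y_n/Q_n\to0$ on $E_m$. This contradiction proves \eqref{eq:onevisit}.

\smallskip\noindent\textbf{Step 3: Conclusion.}
By the zero--one law, $\PP(E_m\mid\F_N)\to1$ almost surely on $E_m$ as $N\to\infty$. The bound in \eqref{eq:onevisit} is a constant smaller than $1$. So, almost surely on each $E_m$, we have $X_N\neq x^*$ for all large $N$.
\end{proof}

\begin{lemma}[Visits to a given state]\label{lem:visits}
Let $\ell:=2|S|$, and let $c\in(0,1]$ be the smallest of the positive entries of $P$, $q$ and $\mu_0$. For every $y\in S$ and $n\geq0$,
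\[
\PP\bigl(X_k=y\text{ for some }n<k\leq n+\ell\bigm|\F_n\bigr)\geq c^\ell r_{n+\ell}.
\]
\end{lemma}

\begin{proof}
By Hypothesis~\ref{hyp:killing}, a path of length less than $|S|$ leads from $X_n$ to a state $z$ with $q(z)>0$. By Hypothesis~\ref{hyp:initial}, a path of length less than $|S|$ leads from some $x\in\supp(\mu_0)$ to $y$. The process may follow the first path, jump from $z$ to $x$, and follow the second. Each step along the paths has conditional probability at least $c$. The jump has conditional probability at least $c^2r_{n+\ell}$, because $\mu_k\geq r_k\mu_0$ by \eqref{eq:occupation} and $(r_k)$ is decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Since $(r_n)$ is decreasing and not summable, $\sum_jr_{j\ell}=\infty$. By Lemma~\ref{lem:visits} and the conditional Borel--Cantelli lemma for the filtration $(\F_{j\ell})_{j\geq0}$, every state is almost surely visited infinitely often. Proposition~\ref{prop:rule} then gives $\mu_n\to\nu_\kappa$.
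\end{proof}

\section{Selection under strong reinforcement}\label{sec:strong}

\subsection{Outline of the argument}

We make the process stay in $S_\alpha$ for a long but finite time. Afterwards it is unlikely ever to leave $\overline{S_\alpha}$, and this excludes the higher QSDs. Proposition~\ref{prop:barrier} excludes the lower ones. Both error probabilities are small, so a union bound is enough.

\subsection{Proof of Theorem~\ref{th:strong}}

\begin{proof}
Fix $\alpha$ and write $C:=\overline{S_\alpha}$.

\smallskip\noindent\textbf{Step 1: The trapping bound.}
On the event that $X_N,\dots,X_n$ all lie in the closed set $C$,
\[
\PP(X_{n+1}\notin C\mid\F_n)=q(X_n)\mu_n(S\setminus C)\leq\mu_n(S\setminus C)=\mu_N(S\setminus C)\frac{r_n}{r_N}.
\]
The right-hand side is $\F_N$-measurable, so successive conditioning gives the first inequality in \eqref{eq:trap}. On $\{X_N\in C\}$ we have $\mu_N(C)\geq\mu_N(X_N)>0$, using Hypothesis~\ref{hyp:initial} when $N=0$. All factors of the product are thus positive, and so is the product because $\sum_nr_n<\infty$.

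\smallskip\noindent\textbf{Step 2: Selection of $\nu_\alpha$.}
By Lemma~\ref{lem:visits}, there is $m$ with $\PP(X_m\in S_\alpha)>0$. Since $\rho_\alpha>0$, every row of the irreducible restriction of $P$ to $S_\alpha$ has a positive entry. Hence, for each $N\geq m$, the event
\[
B_N:=\{X_k\in S_\alpha\text{ for all }m\leq k\leq N\}\in\F_N
\]
has positive probability. On this event, $\mu_N(S\setminus C)\leq\mu_N(S\setminus S_\alpha)\leq r_N/r_m$.

Take $p_N$ from Proposition~\ref{prop:barrier} with $a=1/2$, and fix $N\geq m$ so large that
\[
\frac{r_N}{r_m}\leq\frac12\qquad\text{and}\qquad p_N+\sum_{n\geq N}\frac{r_n}{r_m}<1.
\]
We use Proposition~\ref{prop:barrier}, the bound \eqref{eq:trap}, and the inequality $\prod(1-u_n)\geq1-\sum u_n$ for $u_n\in[0,1]$. On $B_N$, they give
\[
\PP\bigl(\Lim\subset\Sigma_\alpha\text{ and }X_n\in C\ \ \forall n\geq N\bigm|\F_N\bigr)\geq1-p_N-\sum_{n\geq N}\frac{r_n}{r_m}>0.
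\]
On the event in this display, $(\mu_n)$ converges almost surely to some $\nu_\beta$, by Section~\ref{sec:general}. From $\nu_\beta\in\Sigma_\alpha$ we get $\rho_\beta=\nu_\beta P\one\geq\rho_\alpha$, so $\beta\geq\alpha$. Since the process stays in $C$, we also have $\nu_\beta(C)=1$. Thus $S_\beta\subset\overline{S_\alpha}$, and $\beta\leq\alpha$ by \eqref{eq:order}. The limit is therefore $\nu_\alpha$, which completes the proofs of Theorems~\ref{th:strong} and~\ref{th:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Freedman}
D.~Freedman.
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\emph{Ann. Probab.}, 1(6):910--925, 1973.
\end{thebibliography}

\end{document}
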